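\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\De}{\mathcal D}
\newcommand{\de}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim #1: #2}\par\noindent}

\begin{document}
\title[Rigidity and stability of ellipsoids]{Rigidity and sharp stability of ellipsoids for overdetermined Monge-Amp\`ere problems with general right-hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $\det D^2u=f(u)$, overdetermined by the condition that $H_{n-1}|Du|^{n+1}$ be constant on the boundary. For every measurable $f\ge0$ and every bounded convex domain we prove that weak solutions have ellipsoidal symmetry. For a class of right-hand sides which includes the torsion and eigenvalue problems we prove a stability estimate with the optimal, linear, rate and with a constant independent of the domain. If the boundary condition is only imposed almost everywhere, symmetry holds in $C^{1,1}$ domains, and it fails in a planar domain of class $C^{1,\alpha}$ for all $\alpha<1$.
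\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded, convex, open set. The subject of this paper is the problem
\begin{equation}\label{prob}
\begin{cases}
\det D^2u=f(u)&\text{in }\Omega\\
u=0&\text{on }\de\Omega\\
H_{n-1}|Du|^{n+1}=c&\text{on }\de\Omega,
\end{cases}
\end{equation}
where $H_{n-1}$ is the Gaussian curvature of $\de\Omega$ and $c>0$. The problem is invariant under volume preserving affine maps. Hence, for $x_0\in\R^n$ and $\det A=1$, it is solved by
\begin{equation}\label{ell}
\Omega=\{|A(x-x_0)|<R\},\qquad u(x)=U(|A(x-x_0)|),
\end{equation}
exactly when the profile $U$ satisfies
\begin{equation}\label{ode}
U'(r)=\Big(n\int_0^rs^{n-1}f(U(s))\,ds\Big)^{1/n},\qquad U(R)=0,\qquad U'(R)^{n+1}=cR^{n-1}.
\end{equation}
Brandolini, Gavitone, Nitsch and Trombetti \cite{bgnt} proved that there are no other convex solutions when $f\equiv1$, $\de\Omega\in C^2$ and $u\in C^2(\bar\Omega)$. We remove all three assumptions.

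Let $u\in C(\bar\Omega)$ be convex, negative in $\Omega$ and zero on $\de\Omega$. We say that $u$ \emph{solves the Dirichlet problem} if $|\de u(E)|=\int_Ef(u)\,dx$ for all Borel sets $E\subset\Omega$, where $\de u$ is the subdifferential. We set
\[
\rho(\theta)=\sup\{r:\ r\theta\in\de u(\Omega)\},\qquad
\mathcal P_u(E)=\int_{\nu(E)}\rho^{n+1}\,d\theta\quad(E\subset\de\Omega),
\]
where $\nu(E)\subset\Sp$ is the set of outer unit normals at points of $E$. For classical solutions the measure $\mathcal P_u$ has density $H_{n-1}|Du|^{n+1}$. We therefore call $u$ a \emph{weak solution} to \eqref{prob} if it solves the Dirichlet problem and $\mathcal P_u=c\,\Ha$ on $\de\Omega$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be any bounded, convex, open set and let $f:(-\infty,0)\to[0,\infty)$ be any Borel function. Then $u$ is a weak solution to \eqref{prob} if and only if $\Omega$ and $u$ are given by \eqref{ell} and \eqref{ode}.
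\end{theorem}

Our second result is quantitative. If $\mathcal P_u=P\,\Ha$ and $x_\Omega$ is the barycenter of $\Omega$, we introduce the affine invariant quantities
\[
\mathcal A(\Omega)=\inf_E\frac{|\Omega\triangle E|}{|\Omega|},\qquad
\delta=\left(\frac1{n|\Omega|}\int_{\de\Omega}\Big(\frac Pc-1\Big)^2\langle x-x_\Omega,\nu\rangle\right)^{1/2},
\]
where $E$ ranges over the ellipsoids of measure $|\Omega|$.

\begin{theorem}\label{stab}
Let $f$ be positive and locally H\"older continuous in $(-\infty,0)$. Let $u$ solve the Dirichlet problem in a bounded, convex, open set $\Omega$, with $\mathcal P_u=P\,\Ha$, and suppose that
\begin{equation}\label{H}
\int_s^tf\le\kappa\,(t-s)f(s)\qquad\text{for }\min u\le s<t\le0.
\end{equation}
Then, for every $c>0$,
\[
\mathcal A(\Omega)\le C(n,\kappa)\,\delta .
\]
Even for $f\equiv1$, $\delta$ cannot be replaced by a higher power of $\delta$.
\end{theorem}

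Condition \eqref{H} holds with $\kappa=1$ for every nonincreasing $f$, in particular for $f(u)=\lambda(-u)^q$ with $q\ge0$, and then the constant depends on the dimension alone. It also holds for $-1<q<0$, and for every $f$ lying between two positive constants.

One may ask whether it is enough to impose the last condition in \eqref{prob} almost everywhere. The answer is negative in general, and in the plane we find the exact threshold in the H\"older scale. Here $|Du|$ stands for the one-sided normal derivative, which exists by convexity.

\begin{theorem}\label{ae}
{\rm(i)} Let $\Omega$ and $f$ be as in Theorem \ref{main}, with $\de\Omega\in C^{1,1}$. If $u$ solves the Dirichlet problem and $H_{n-1}|Du|^{n+1}=c$ a.e.\ on $\de\Omega$, then \eqref{ell} holds.

{\rm(ii)} There are a strictly convex domain $\Omega\subset\R^2$, which is of class $C^{1,\alpha}$ for all $\alpha<1$ and is not an ellipse, and a convex $u\in C^\infty(\Omega)\cap C^1(\bar\Omega)$, such that $\det D^2u=1$ in $\Omega$, $u=0$ on $\de\Omega$ and $H_1|Du|^3=1$ a.e.\ on $\de\Omega$.
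\end{theorem}

For the Laplacian, Serrin's theorem \cite{s71} covers nonlinear right-hand sides. For the torsion problem, symmetry in rough domains is due to Figalli and Zhang \cite{fz}, and a linear bound of the asymmetry by an $L^2$ deviation is due to Feldman \cite{fe}; see also \cite{mp}. Stability for the Monge-Amp\`ere equation with $|Du|$ nearly constant on $\de\Omega$ was studied in \cite{bnst}.

Moving planes do not apply to \eqref{prob}, which has non radial solutions. The planar case with $f\equiv1$ was treated in \cite{ap}. The proof in \cite{bgnt} follows Weinberger \cite{w71}: it shows that $H_{n-1}|Du|^{n+1}-2u$ is constant in $\Omega$, a property special to $f\equiv1$, and then uses the affine curvature flow. Maximum principles for similar auxiliary functions have since been found for other right-hand sides. They are reviewed by Zhao and Jiang \cite{zj}, whose results give symmetry for \eqref{prob} when $n=2$ and $f$ is smooth, positive and nondecreasing, under a pinching assumption on $D^2u$ and an additional integral condition. Jin, Mooney, Sen, Tu and Xiong \cite{jmstx} found an affine invariant monotonicity formula for $\det D^2u=f(u)$ and used it to classify entire solutions of an obstacle problem and solutions in a ball.

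The paper is organized as follows. Section 2 collects some tools, and each of Sections 3, 4 and 5 proves one theorem through a sequence of claims. The central step is inequality \eqref{key}, which compares the behavior of $u$ at the two ends of the chords of its level sets. Formally it is the first variation of $\int(-u)\det D^2u$ along continuous Steiner symmetrization. The idea of testing a stationary domain with this deformation goes back to Brock and Henrot \cite{bh}, and it was used in convex geometry by Meyer and Reisner \cite{mr} and by Saroglou \cite{sa}. We prove \eqref{key} directly, by a mass transport argument that needs no regularity.

We finally recall where the boundary condition comes from. Extremals for the best constant in the Hessian Sobolev inequality
\[
\|w\|_{L^{q+1}(\Omega)}^{n+1}\le\mathcal S_q(\Omega)\int_\Omega(-w)\det D^2w\,dx
\]
solve the Dirichlet problem with $f(u)=\lambda(-u)^q$. The last condition in \eqref{prob} is the formal stationarity condition for $\mathcal S_q$ at fixed volume (see \cite{bgnt} for $q=0$). The result of \cite{bgnt} concerns $q=0$, while Theorems \ref{main} and \ref{stab} apply to all $q$. The case $q=n$ is that of the Monge-Amp\`ere eigenvalue, which is known to be maximal on ellipsoids \cite{bnt}.

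\section{Notation and preliminaries}

Integrals over boundaries are taken with respect to $\Ha$. For standard facts on convex sets and on Alexandrov solutions we refer to \cite{sch,fi}.

\subsection{The gradient image}
Let $u$ solve the Dirichlet problem and let $m=\min u$. For $m<t\le0$ we set $\Omega_t=\{u<t\}$ and $G_t=\de u(\Omega_t)$. We denote by $h(t,\cdot)$ the support function of $\Omega_t$ and by $S_{\Omega_t}$ its surface area measure on $\Sp$. We write $G=G_0$ and $h=h(0,\cdot)$.

The function $h(\cdot,\theta)$ is concave, and $r\theta\in G_t$ if and only if $rh(s,\theta)-s$ attains its maximum over $[m,0]$ at some $s<t$. Hence $G_t$ is starshaped, with radial function
\begin{equation}\label{rho}
\rho(t,\theta)=1/\de_th(t,\theta),
\end{equation}
the derivative being taken from the left (compare \cite[Lemma 4.1]{dp}). If $x\in\de\Omega_t$ has a unique outer normal $\nu$, then
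\begin{equation}\label{normal}
\rho(t,\nu)=u_\nu(x):=\lim_{s\downarrow0}\frac{t-u(x-s\nu)}s .
\end{equation}
Indeed, for $0<r<u_\nu$ the point $x$ minimizes $u-r\langle\nu,\cdot\rangle$ on $\de\Omega_t$ but not on $\bar\Omega_t$, so $r\nu\in G_t$. If $u_\nu<\infty$, then by the Hahn-Banach theorem $u|_{\bar\Omega_t}$ has a subgradient at $x$ with normal component $u_\nu$. This subgradient is $u_\nu\nu$, since $u$ is constant on $\de\Omega_t$, and monotonicity of the subdifferential excludes $r\nu\in G_t$ for $r>u_\nu$.

Let $v(y)=\max_{x\in\bar\Omega}(\langle x,y\rangle-u(x))$. For a.e.\ $y$ the maximum is attained only at $Dv(y)$. So the equation says that $Dv$ pushes $\chi_G\,dy$ forward to $f(u)\,dx$, and
\begin{equation}\label{cv}
\int_G\eta(Dv(y),y)\,dy=\int_\Omega\eta(x,Du)f(u)\,dx
\end{equation}
for all Borel $\eta\ge0$. For $\eta=\chi_{\Omega_t}(x)|y|\zeta(y/|y|)$, polar coordinates and the coarea formula give the identity of measures
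\begin{equation}\label{level}
\rho(t,\theta)^{n+1}d\theta=(n+1)\int_m^tf(s)\,S_{\Omega_s}\,ds .
\end{equation}
This form of the equation is also used in \cite{jmstx}.

The measure $\mathcal P_u$ is the image of $\rho^{n+1}d\theta$ under $Dh$. If $\mathcal P_u=P\,\Ha$ with $P\in L^1$, then
\begin{equation}\label{bd}
(n+1)\int_G\eta(Dh(y),y)\,dy=\int_{\de\Omega}\eta(x,\nu)P
\end{equation}
for every locally bounded Borel function $\eta$ which is positively $1$-homogeneous in $y$. In particular $\int_G(1+|y|)\,dy<\infty$, and $P$ is invariant under volume preserving affine maps.

We need the Poho\v zaev identity in the following form.

\begin{proposition}\label{poh}
If $\int_G|y|\,dy<\infty$ and $\mathcal E=\int_\Omega(-u)f(u)\,dx$, then for $i=1,\dots,n$
\begin{equation}\label{poz}
(n+1)\int_Gy_i\,\de_ih\,dy=(n+1)\int_m^0f(t)|\Omega_t|\,dt+\mathcal E.
\end{equation}
\end{proposition}

\begin{proof}
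The function $w=v-h$ is bounded and Lipschitz, and it vanishes outside $G$. Hence $\int y_i\de_iw=-\int w$. By \eqref{cv} and the homogeneity of $h$,
\[
\mathcal E=\int_G(v-\langle y,Dv\rangle)=\int(w-\langle y,Dw\rangle)=(n+1)\int w .
\]
Finally $\int_Gy_i\de_iv=\int_\Omega x_iu_if(u)=\int_m^0f(t)|\Omega_t|\,dt$, by \eqref{cv}, the coarea formula and the divergence theorem.
\end{proof}

Second derivatives of convex functions are understood in the pointwise sense of Alexandrov. They are the a.e.\ limits of the second derivatives of the mollified functions. We use the following result \cite[Theorems 4.4 and A.1]{mc}.

\begin{theorem}[McCann]\label{mcc}
Let $\sigma_0,\sigma_1\in L^1(\R^n)$ be nonnegative, and let $w$ be a convex function, with values in $\R\cup\{+\infty\}$, whose gradient pushes $\sigma_0\,dz$ forward to $\sigma_1\,d\xi$. Then, for $\sigma_0$-a.e.\ $z$, the matrix $D^2w(z)$ is invertible, $\sigma_0(z)=\sigma_1(Dw(z))\det D^2w(z)$, and the Legendre transform of $w$ has Hessian $D^2w(z)^{-1}$ at $Dw(z)$.
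\end{theorem}

\subsection{Chords of a convex set}
Let $K$ be bounded, convex and open. For $e\in\Sp$ and $x'$ in the projection $K|e^\perp$, let $x^+$ and $x^-$ be the upper and lower ends of the chord $K\cap(x'+\R e)$, and let $\nu^\pm$ be the normals there. For fixed $e$ we have $dx'=\langle e,\nu^+\rangle\,d\Ha(x^+)$, and for fixed $x^+$ we have $de=\langle x^--x^+,\nu^-\rangle|x^+-x^-|^{-n}d\Ha(x^-)$. This gives the classical formula
\begin{equation}\label{lines}
de\,dx'=\frac{\langle x^+-x^-,\nu^+\rangle\langle x^--x^+,\nu^-\rangle}{|x^+-x^-|^{n+1}}\,d\Ha(x^+)\,d\Ha(x^-).
\end{equation}
At points with a unique normal, the two factors in the numerator vanish together. The next proposition is our way of recognizing ellipsoids.

\begin{proposition}\label{quad}
For $M\ge1$ there are $\ep_0,C>0$, depending only on $n$ and $M$, with the following property. Let $K$ be convex with $B_{1/M}\subset K\subset B_M$, and let $W=|W|\nu$ be a vector field on $\de K$ with $1/M\le|W|\le M$ and
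\[
\int_{\de K}\int_{\de K}\langle W(x)+W(y),x-y\rangle^2\le\ep^2\le\ep_0^2 .
\]
Then there are $z\in B_C$, $\gamma\in[1/C,C]$ and a symmetric matrix $S$ with $I/C\le S\le CI$, such that
\[
\|W-S(x-z)\|_{L^2(\de K)}+\|\langle W,x-z\rangle-\gamma\|_{L^2(\de K)}\le C\ep .
\]
\end{proposition}

\begin{proof}
We write $O(\ep)$ for terms of norm at most $C\ep$ in $L^2(\de K)$. Put $\hat x=(x,1)$ and $\hat W=(-W,\langle W,x\rangle)$, so that
\begin{equation}\label{hat}
\langle W(x)+W(y),x-y\rangle=\langle\hat W(x),\hat y\rangle-\langle\hat W(y),\hat x\rangle .
\end{equation}
Since $\int_K\ell^2\le2M\int_{\de K}\ell^2$ for affine $\ell$, we have $\int_{\de K}\hat y\otimes\hat y\ge I/C$. Multiplying \eqref{hat} by $\hat y$ and integrating in $y$, we get $\hat W=L\hat x+O(\ep)$ for a matrix $L$ with $|L|\le C$. Inserting this in \eqref{hat} gives $|L-L^T|\le C\ep$, so we may take $L$ symmetric. This means that
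\[
W=Sx-b+O(\ep),\qquad\langle W,x\rangle=\langle b,x\rangle+d+O(\ep),
\]
with $S$ symmetric and $|S|+|b|+|d|\le C$.

Fix $e\in\Sp$. For $|x'|<1/(2M)$ we have $\pm\langle\nu^\pm,e\rangle\ge1/C$, so $\langle W(x^+)-W(x^-),e\rangle\ge1/C$. Integrating in $x'$ we find $\langle Se,e\rangle\ge1/C$, provided $\ep_0$ is small. The estimate now holds with $z=S^{-1}b$ and $\gamma=d+\langle b,z\rangle$. Integration of $\langle S(x-z),x-z\rangle=\gamma+O(\ep)$ over $\de K$ gives $\gamma\ge1/C$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For a radial convex function, $\de u(B_r)$ is a ball whose radius is the left derivative $U'(r)$. So a pair of the form \eqref{ell} is a weak solution if and only if \eqref{ode} holds, and it remains to show that weak solutions have this form. In Claims 1 and 2 we only assume that $u$ solves the Dirichlet problem and that $\mathcal P_u=P\,\Ha$ with $P\in L^1$.

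Fix $e\in\Sp$ and choose coordinates $x=(x',x_n)$ with $e=e_n$. Let $\Omega_t'=\Omega_t|e^\perp$, $\Omega'=\Omega_0'$, and let $Q=\{z=(x',t):\ m<t<0,\ x'\in\Omega'_t\}$. Then
\[
\{(x,t):\ x\in\bar\Omega,\ u(x)\le t\le0\}=\{(x,t):\ z\in\bar Q,\ -\phi^-(z)\le x_n\le\phi^+(z)\},
\]
where $\phi^\pm$ are bounded, concave, upper semicontinuous and nondecreasing in $t$. The ends of the chords of $\Omega_t$ are $x^\pm=(x',\pm\phi^\pm(z))$, and for $t=0$ we write $P^\pm=P(x^\pm)$. In $Q$ we set
\[
a^\pm=\de_t\phi^\pm,\qquad A^\pm=-D^2_z\phi^\pm,\qquad d\sigma=f(t)\,dz .
\]

On $\{y_n>0\}$ we use the variable $\xi=(-y'/y_n,1/y_n)$, for which $dy=\xi_n^{-n-1}d\xi$, and we call $G^+$ the image of $G\cap\{y_n>0\}$. Define on $\R^n$
\[
\Phi(\xi)=\max_{z\in\bar Q}\big(\phi^+(z)-\langle z,\xi\rangle\big),\qquad Z=-D\Phi\in\bar Q,\qquad T=\de_n\Phi\ge0 .
\]
For $\xi_n>0$ we have $\Phi(\xi)=\xi_nv(y)$ and, almost everywhere, $Z=(x',u(x))$ with $x=Dv(y)$. Let $Z_0=((Dh(y))',0)$, which depends on $\xi'$ only. Then
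\begin{equation}\label{out}
Z=Z_0,\quad T=0\qquad\text{a.e.\ in }\{\xi_n>0\}\setminus G^+ .
\end{equation}
By \eqref{cv} and the substitution $t=u(x',x_n)$,
\[
\int_{G^+}\eta(Z)\,\xi_n^{-n-2}d\xi=\int_{\{u_n>0\}}\eta(x',u)\,u_nf(u)\,dx=\int_Q\eta\,d\sigma .
\]
Since $\xi$ is a supergradient of $\phi^+$ at $Z(\xi)$, it follows that $D\phi^+$ pushes the finite measure $\sigma$ forward to $\xi_n^{-n-2}\chi_{G^+}d\xi$, with inverse $Z$. The same argument applies to $\phi^-$. By Theorem \ref{mcc}, $\sigma$-a.e.\ we have
\begin{equation}\label{jac}
A^\pm>0,\qquad\det A^\pm=f(t)(a^\pm)^{n+2},\qquad D^2\Phi(D\phi^+)=(A^+)^{-1}.
\end{equation}
The same change of variables gives $\mathcal E=\int_Q(-t)(a^++a^-)\,d\sigma$. Our auxiliary function is
\[
\Psi=a^+\tr\big((A^+)^{-1}A^-\big)+a^-\tr\big((A^-)^{-1}A^+\big)-n(a^++a^-).
\]

\claim{1}{for every direction $e$,}
\begin{equation}\label{key}
\De_e:=\int_Q(-t)\Psi\,d\sigma\le\int_{\Omega'}(P^+-P^-)\,(\phi^+-\phi^-)(x',0)\,dx' .
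\end{equation}
We first show that, for $\psi$ smooth and concave on $\R^n$ and $B=-D^2\psi$,
\begin{equation}\label{green}
\int_Q(-t)a^+\tr\big((A^+)^{-1}B\big)d\sigma\le(n+1)\int_Q(\psi-t\psi_t)\,d\sigma-\int_{\Omega'}P^+\psi(x',0)\,dx'.
\end{equation}
If $\Phi$ is replaced by a mollification, then still $Z\in\bar Q$ and $T\ge0$, and since $\de_nZ=-DT$ we have
\[
0\le T\tr\big(B(Z)D^2\Phi\big)=\operatorname{div}\big(T\,D\psi(Z)\big)+\de_n\big(\psi(Z)-\psi(Z_0)\big).
\]
We test with $\zeta=\chi\,\xi_n^{-n-1}$, where $0\le\chi\in C_c^\infty(\{\xi_n>0\})$, and remove the mollification by Fatou's lemma and dominated convergence. We obtain
\[
\int\zeta\,T\tr\big(B(Z)D^2\Phi\big)\le-\int T\langle D\psi(Z),D\zeta\rangle-\int\big(\psi(Z)-\psi(Z_0)\big)\de_n\zeta .
\]
By \eqref{out} all the integrals are over $G^+$. Let $\chi\uparrow1$ through cut-off functions with $|D\chi|\le C(1+1/\xi_n)$ and $D\chi\to0$ pointwise. The terms containing $D\chi$ tend to zero, because
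\[
\int_{G^+}(1+1/\xi_n)\,\xi_n^{-n-1}d\xi\le\int_G(1+|y|)\,dy<\infty .
\]
Therefore
\[
\int_{G^+}\frac{T\tr(B(Z)D^2\Phi)}{\xi_n^{n+1}}\,d\xi\le(n+1)\int_{G^+}\frac{T\psi_t(Z)+\psi(Z)-\psi(Z_0)}{\xi_n^{n+2}}\,d\xi .
\]
This is \eqref{green}, by \eqref{jac} and by \eqref{bd} with $\eta=\psi(x',0)\max\{y_n,0\}$.

Next we extend \eqref{green} to $\psi=\phi^-$. For $0<\lambda<1$ let $\psi^\lambda(x',t)=\phi^-(x',\lambda t)$, defined on $\bar Q^\lambda=\{(x',t):(x',\lambda t)\in\bar Q\}\supset\bar Q$. Let $\psi_j$ be the mollification at scale $j^{-2}$ of the concave, $j$-Lipschitz function $\max_{\bar z\in\bar Q^\lambda}(\psi^\lambda(\bar z)-j|z-\bar z|)$. On $\bar Q^\lambda$ the functions $\psi_j$ are uniformly bounded and converge to $\psi^\lambda$, and their first and second derivatives converge almost everywhere. By concavity,
\[
-t\,\de_t\psi_j(x',t)\le\frac\lambda{1-\lambda}\big(\psi_j(x',t)-\psi_j(x',t/\lambda)\big)\le C_\lambda\qquad\text{in }Q .
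\]
So Fatou's lemma, used on both sides, gives \eqref{green} for $\psi^\lambda$. Now $\de_t\psi^\lambda\le a^-$, and $D^2\psi^\lambda\to-A^-$ in $L^1_{\rm loc}(Q)$ as $\lambda\to1$. Fatou's lemma along a subsequence gives \eqref{green} for $\phi^-$.

We add the inequality obtained by exchanging $+$ and $-$, and find
\[
\De_e+n\mathcal E\le(n+1)\int_m^0f|\Omega_t|\,dt+(n+1)\mathcal E-\int_{\Omega'}(P^+\phi^-+P^-\phi^+)\,dx'.
\]
By \eqref{bd}, the left-hand side of \eqref{poz} for $i=n$ equals $\int_{\Omega'}(P^+\phi^++P^-\phi^-)\,dx'$, and \eqref{key} follows.

\claim{2}{if $p^\pm=f(t)a^\pm\big((A^\pm)^{-1}\big)_{nn}$, then $\sigma$-a.e.}
\begin{equation}\label{low}
\Psi\ge\frac{(a^+-a^-)^2}{a^++a^-},\qquad(n+4)\Psi\ge\min\{a^+,a^-\}\frac{(p^+-p^-)^2}{p^+p^-}.
\end{equation}
Write $a^-/a^+=\exp(2\alpha)$, and let $\exp(\alpha+\beta_i)$ be the eigenvalues of $(A^+)^{-1}A^-$. Then
\[
\Psi=2\sqrt{a^+a^-}\sum_{i=1}^n(\cosh\beta_i-\cosh\alpha),
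\]
and \eqref{jac} gives $\sum\beta_i=(n+4)\alpha$. Jensen's inequality for the numbers $\beta_1,\dots,\beta_n,0,0,0,0$ yields $(n+4)(\cosh\alpha-1)\le\sum(\cosh\beta_i-1)$. Hence
\begin{equation}\label{cosh}
\Psi\ge\frac{8\sqrt{a^+a^-}}{n+4}\sum_i(\cosh\beta_i-1)\ge4\big(\sqrt{a^+}-\sqrt{a^-}\big)^2,
\end{equation}
which implies the first inequality. Let $\beta=\max|\beta_i|\ge|\alpha|$. The ratio $p^-/p^+$ lies between the least and the largest of the numbers $\exp(\alpha-\beta_i)$. Thus
\[
\frac{(p^+-p^-)^2}{p^+p^-}\le4\sinh^2\frac{|\alpha|+\beta}2\le16\cosh^2\frac\alpha2\,\sinh^2\frac\beta2\le8\exp(|\alpha|)(\cosh\beta-1).
\]
Since $\min\{a^+,a^-\}=\sqrt{a^+a^-}\exp(-|\alpha|)$, the second inequality also follows from \eqref{cosh}.

\claim{3}{if $P\equiv c$, then $\Omega_t$ is an ellipsoid for a.e.\ $t$ with $f(t)>0$.}
For a.e.\ $t\in(m,0)$ the function $u$ is differentiable a.e.\ on $\de\Omega_t$, and $|Du|$ lies there between two positive constants depending on $t$. We have $a^\pm=|x^+-x^-|/k^\pm$, where $k^\pm=\pm\langle Du(x^\pm),x^+-x^-\rangle$. For a.e.\ $t$ with $f(t)>0$, \eqref{low} and \eqref{lines} give
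\begin{equation}\label{theta}
\begin{split}
\Theta(t)&:=\int_{\Sp}de\int_{\Omega_t'}\Psi\,dx'\\
&\ge\int_{\de\Omega_t}\int_{\de\Omega_t}\frac{(k^+-k^-)^2}{(k^++k^-)\,|x^+-x^-|^n\,|Du(x^+)|\,|Du(x^-)|},
\end{split}
\end{equation}
the integrand being zero where $k^+=k^-=0$. If $P\equiv c$, then Claims 1 and 2 imply $\Theta(t)=0$ for a.e.\ such $t$. Since
\[
k^+-k^-=\langle Du(x^+)+Du(x^-),x^+-x^-\rangle,
\]
Proposition \ref{quad} applies, after a translation, with $W=Du$ and $\ep=0$. Hence $\Omega_t=z_t+E_t$, where $E_t$ is a centered ellipsoid, and $\langle Du,x-z_t\rangle=\gamma_t$ a.e.\ on $\de\Omega_t$. By \eqref{normal} this reads
\begin{equation}\label{rhoell}
\rho(t,\theta)=\gamma_t/h_{E_t}(\theta)\qquad\text{for a.e.\ }\theta,
\end{equation}
where $h_{E_t}$ is the support function of $E_t$.

\claim{4}{if $P\equiv c$, then all the sets $\Omega_t$ are concentric homothetic ellipsoids.}
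The surface area measure of a centered ellipsoid $E$ is a multiple of $h_E^{-n-1}d\theta$. So \eqref{rhoell} gives
\[
f(t)S_{\Omega_t}=b(t)\rho(t,\theta)^{n+1}d\theta\qquad\text{for a.e.\ }t\in(m,0),
\]
with $b(t)=0$ where $f(t)=0$. Comparing total masses and using \eqref{level}, we see that $b\in L^1_{\rm loc}((m,0])$. Thus \eqref{level} becomes a linear differential equation with a scalar coefficient. Fix $t_*$ for which \eqref{rhoell} holds. Solving the equation and recalling \eqref{rho}, we get
\[
\de_th(t,\theta)=\gamma_{t_*}^{-1}\exp\Big(-\int_{t_*}^tb\Big)h_{E_{t_*}}(\theta)\qquad\text{for a.e.\ }(t,\theta).
\]
By integration and continuity, $\Omega_t=z_{t_*}+r(t)E_{t_*}$ for all $t\in(m,0]$ and some function $r$. This is \eqref{ell}.\qed

\section{Proof of Theorem \ref{stab}}

By Caffarelli's regularity theory (see \cite[Chapter 4]{fi}), $u\in C^2(\Omega)$ and $D^2u>0$. Hence \eqref{low} and \eqref{theta} hold at every level. Away from the minimum point we set
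\[
g=1/|Du|,\qquad p=H_{n-1}|Du|^{n+1},
\]
where $H_{n-1}$ is the Gaussian curvature of the level set. By \eqref{jac} and Cramer's rule, $p^\pm=\det(-D^2_{x'}\phi^\pm)/(a^\pm)^{n+1}=p(x^\pm)$. Moreover $a^\pm\ge g^\pm:=g(x^\pm)$.

In this section $C$, $M$ and $N$ denote constants depending only on $n$ and $\kappa$. The statement is invariant under affine maps and under multiplication of $u$ by a positive constant, so we assume that
\[
x_\Omega=0,\qquad B_{1/C}\subset\Omega\subset B_C,\qquad m=-1 .
\]
Since $\mathcal A\le2$, we may also assume that $\delta$ is smaller than any given constant depending on $n$ and $\kappa$. We write $\tau=1+t$ and $\De=\sup_e\De_e$.

\claim{1}{we have $c\le C$ and $\int_{-1}^0f\tau^{n-1}dt\le C$. There is $t_1\in(-1,-1/2)$ such that $\int_{t_1}^{-1/2}f\tau^{n-1}dt\ge1/C$ and, for $t_1\le t<0$ and suitable points $x_t$,}
\begin{equation}\label{round}
B_{\tau/M}\subset\Omega_t-x_t\subset B_{M\tau},\qquad g\le M\text{ on }\de\Omega_t,\qquad|Du|\le M\text{ in }\bar\Omega_{-1/2}.
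\end{equation}
Let $\mu(t)=|G_t|=\int_{\Omega_t}f(u)\,dx$. By \eqref{H},
\[
\int_{-1}^tf(s)|\Omega_s|\,ds=\int_{\Omega_t}\int_{u(x)}^tf(s)\,ds\,dx\le\kappa\tau\mu(t).
\]
We apply Proposition \ref{poh} to $u-t$ in $\Omega_t$ and sum over $i$, obtaining the second of the inequalities
\begin{equation}\label{mass}
\frac1C|\Omega_t|^{1/n}\mu(t)^{1+1/n}\le\int_{G_t}h(t,y)\,dy\le C\tau\mu(t).
\end{equation}
The first one is clear if $\Omega_t$ contains the centered ball of radius $|\Omega_t|^{1/n}/C$. By John's theorem this can be arranged by a volume preserving affine map, and by \eqref{poz} such a map leaves the middle term unchanged. Hence $\mu(t)|\Omega_t|\le C\tau^n$.

For $t=0$ we get $\mu(0)\le C$ and $\int_G|y|\le C\int_Gh\le C$. By \eqref{bd} this gives $(1-\delta)c\le C$, and by \eqref{level} it gives $\int_{-1}^0f\,\Ha(\de\Omega_t)\,dt\le C$. By convexity $\Omega_t$ contains a translate of $\tau\Omega$, so $\int_{-1}^0f\tau^{n-1}dt\le C$. Alexandrov's estimate $|u|^n\le C\mu(0)\operatorname{dist}(\cdot,\de\Omega)$ gives the last bound in \eqref{round}.

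Since $G_{-1/2}\supset B_{1/C}$, there is $t_1<-1/2$ with $\mu(t_1)=\mu(-1/2)/2\ge1/C$. For $t\ge t_1$ we then have $|\Omega_t|\le C\tau^n$. As $\Omega_t$ contains a ball of radius $\tau/C$, its diameter is at most $C\tau$, and so $g\le\operatorname{diam}(\Omega_t)/\tau\le C$ on $\de\Omega_t$. Finally $\mu'=f\int_{\de\Omega_t}g\le Cf\tau^{n-1}$, and integration over $(t_1,-1/2)$ completes the proof of the claim.

\smallskip
From $c\le C$ and \eqref{key} we deduce
\begin{equation}\label{small}
\|P-c\|_{L^2(\de\Omega)}\le C\delta,\qquad\int_{-1}^0(-t)f\,\Theta\,dt\le C\De,\qquad\De\le C\delta .
\end{equation}
In particular $\De$ is small. For $t\ge t_1$, let $\Gamma_t$ be the set of pairs $(x^+,x^-)$ of points of $\de\Omega_t$ such that $\pm\langle x^+-x^-,\nu^\pm\rangle\ge\tau/(2M)$ for both signs. By \eqref{round}, $\Gamma_t$ contains the pairs whose chord meets $x_t+B_{\tau/(2M)}$, and also those with $|\nu^++\nu^-|\le M^{-2}$. By \eqref{low} and \eqref{lines},
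\begin{equation}\label{osc}
\iint_{\Gamma_t}\min\{g^+,g^-\}\frac{(p^+-p^-)^2}{p^+p^-}\le C\tau^{n-1}\Theta(t).
\end{equation}

\claim{2}{after a bounded affine change of coordinates, there are $t_0\in[t_1,-1/2]$ and constants $h_0,g_0$ such that}
\begin{equation}\label{good}
\int_{\Sp}\Big(|h(t_0,\theta)-h_0|^2+|\de_th(t_0,\theta)-g_0|^2\Big)d\theta\le C\De .
\end{equation}
By Claim 1 and \eqref{small} there is $t_0\in[t_1,-1/2]$ with $\Theta(t_0)\le C\tau_0^{n-1}\De$, where $\tau_0=1+t_0$. Let $K=(\Omega_{t_0}-x_{t_0})/\tau_0$ and $W(x)=Du(x_{t_0}+\tau_0x)$. By \eqref{theta} and \eqref{round}, Proposition \ref{quad} applies with $\ep^2=C\De$.

We move the origin to $x_{t_0}+\tau_0z$ and apply the linear map $(\det S)^{-1/(2n)}S^{1/2}$, which is bounded together with its inverse. Volume preserving affine maps leave $a^\pm dx'$ and the eigenvalues of $(A^+)^{-1}A^-$ unchanged. So $\De$ is unchanged, $\Theta$ changes by a bounded factor, and all the previous estimates persist with new constants. In the new coordinates $\Omega\subset B_C$, and on the boundary of $K=\Omega_{t_0}/\tau_0$ we have
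\[
W=\gamma_1x+O(\ep),\qquad\langle W,x\rangle=\gamma+O(\ep),\qquad\gamma_1=(\det S)^{1/n}.
\]
Hence $|W|^2=\gamma_1\gamma+O(\ep)$. It follows that the bounded functions $1/|W|$ and $\langle x,\nu\rangle=\langle W,x\rangle/|W|$ are within $C\ep$ of constants in $L^2(\de K)$.

It remains to pass to the measure $d\theta=H\,d\Ha$, where $H$ is the Gaussian curvature of $\de K$. The function $\tilde p=H|W|^{n+1}=\tau_0^{n-1}p$ is comparable to $H$, so $\int_{\de K}\tilde p\le C$. Let $\Gamma\subset\de K\times\de K$ be the rescaled set $\Gamma_{t_0}$. Every section of $\Gamma$ has measure at least $1/C$, as one sees from the chords through the inner ball. By Chebyshev's inequality there is $N$ such that $\tilde p\le N$ on at least half of each section. If $\tilde p^+\ge2N$ and $\tilde p^-\le N$, then $(\tilde p^+-\tilde p^-)^2/(\tilde p^+\tilde p^-)\ge\tilde p^+/(4N)$. Thus \eqref{osc} gives
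\[
\int_{\{\tilde p\ge2N\}}H\le C\De .
\]
On the rest of $\de K$ we have $H\le C$, and \eqref{good} follows from \eqref{rho} and \eqref{normal}.

\claim{3}{if $R$ is the mean value of $h$ on $\Sp$, then $\|h-R\|_{L^2(\Sp)}^2\le C\De$.}
We regard $g$ and $p$ as functions of the level $t$ and of the normal $\theta$. Then $\de_th=g$, and \eqref{level} becomes $\de_tg=-fg/p$. Take two normals $\theta^\pm$, and denote by superscripts the corresponding values of $h$, $g$ and $p$. Where $g^+\ge g^-$ we have
\[
\de_t(g^+-g^-)=-\frac f{p^+}(g^+-g^-)-fg^-\Big(\frac1{p^+}-\frac1{p^-}\Big).
\]
By symmetry, $\de_t|g^+-g^-|\le f\min\{g^+,g^-\}\,|1/p^+-1/p^-|$ for a.e.\ $t$. Integrating twice,
\[
|h^+-h^-|(0)\le|h^+-h^-|(t_0)+|g^+-g^-|(t_0)+J,
\]
where
\[
J=\int_{t_0}^0(-t)f\min\{g^+,g^-\}\Big|\frac1{p^+}-\frac1{p^-}\Big|\,dt .
\]
By the Cauchy-Schwarz inequality and Claim 1,
\[
J^2\le C\int_{t_0}^0(-t)f\tau^{1-n}\min\{g^+,g^-\}\Big(\frac1{p^+}-\frac1{p^-}\Big)^2dt .
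\]
We integrate over $\Sigma=\{|\theta^++\theta^-|\le M^{-2}\}$. On each level set $d\theta=pg^{n+1}d\Ha\le Cp\,d\Ha$. So \eqref{osc} and \eqref{small} give $\iint_\Sigma J^2\le C\De$, and with \eqref{good} we get
\[
\iint_\Sigma|h(\theta^+)-h(\theta^-)|^2\,d\theta^+d\theta^-\le C\De .
\]
Now let $\theta_0$ be uniformly distributed on $\Sp$, and let $\theta_{i+1}$ be uniformly distributed on the cap $\{|\theta+\theta_i|\le M^{-2}\}$. For some $k$ depending only on $n$ and $M$, the pair $(\theta_0,\theta_k)$ has a continuous positive density. The triangle inequality along the chain shows that the last estimate holds with $\Sp\times\Sp$ in place of $\Sigma$. This is the claim.

\claim{4}{$\De\le C\delta\,\|h-R\|_{L^2(\Sp)}$ and $|\Omega\triangle B_R|\le C\|h-R\|_{L^2(\Sp)}$.}
We have $1/C\le R\le C$, and we rescale so that $R=1$. Since $h$ is $C$-Lipschitz and $\De$ is small, Claim 3 gives $B_{1/2}\subset\Omega\subset B_{3/2}$. For a.e.\ $x\in\de\Omega$ set
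\[
d(x)=\max\{|x|-1,\ 1-\langle x,\nu\rangle\},\qquad\text{so that}\qquad\big||x|-1\big|\le d,\quad|x-\nu|^2\le5d .
\]
We show that $d(x)\le C\mathcal M(x/|x|)$, where $\mathcal M$ is the Hardy-Littlewood maximal function of $h-1$ on $\Sp$. If $d=|x|-1$, this follows from $h(x/|x|)\ge|x|$. Otherwise $d=|w(0)|$, where $w(\zeta)=h(\nu+\zeta)-1$ is convex on $\nu^\perp$. For a convex function, $|w(0)|$ is at most $C_n$ times the mean of $|w|$ on any ball $\{|\zeta|<r\}$ (see \cite[Section 6.3]{eg}). Also
\[
|w(\zeta)|\le2\Big|h\Big(\frac{\nu+\zeta}{|\nu+\zeta|}\Big)-1\Big|+r^2\qquad\text{for }|\zeta|<r\le1 .
\]
Choosing $r^2=d/(2C_n)$, we find that $|h-1|$ has mean at least $d/C$ on a cap centered at $\nu$ with radius comparable to $\sqrt d$. As $|x/|x|-\nu|\le C\sqrt d$, the bound follows. The maximal theorem now gives
\begin{equation}\label{max}
\|d\|_{L^2(\de\Omega)}\le C\|h-1\|_{L^2(\Sp)},
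\end{equation}
which implies the second assertion.

Fix $e=e_n$. For a chord of $\Omega$ put $l=\phi^++\phi^-$, $\Delta=\phi^+-\phi^-$ and $\bar d=d(x^+)+d(x^-)$. Then
\[
l|\Delta|=\big||x^+|^2-|x^-|^2\big|\le C\bar d,\qquad\big|\phi^\pm-|\nu_n^\pm|\big|\le C\sqrt{\bar d}.
\]
The second bound shows that both $|\Delta|$ and $|\nu_n^+|+|\nu_n^-|$ are at most $l+C\sqrt{\bar d}$. Multiplying by $|\Delta|$ we get first $|\Delta|\le C\sqrt{\bar d}$ and then $(|\nu_n^+|+|\nu_n^-|)|\Delta|\le C\bar d$. Since $dx'=|\nu_n^\pm|\,d\Ha(x^\pm)$, \eqref{key} and the Cauchy-Schwarz inequality give
\[
\De_e\le C\int_{\Omega'}\frac{(|P^+-c|+|P^--c|)\,\bar d}{|\nu_n^+|+|\nu_n^-|}\,dx'\le C\|P-c\|_{L^2(\de\Omega)}\|d\|_{L^2(\de\Omega)}.
\]
By \eqref{small} and \eqref{max} the claim is proved.

\smallskip
Claims 3 and 4 give $\|h-R\|_{L^2(\Sp)}\le C\delta$, hence $|\Omega\triangle B_R|\le C\delta$. Replacing $B_R$ by the concentric ball of measure $|\Omega|$ at most doubles the left-hand side, so $\mathcal A(\Omega)\le C\delta$.

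\claim{5}{the exponent is optimal.}
For small $\ep>0$ the function
\[
u=\frac{x_1^2}{2(1+\ep x_2)}+\frac{\ep x_2^3}6+\frac{x_2^2+\dots+x_n^2-1}2
\]
is convex and satisfies $\det D^2u=1$ in $B_2$. On the boundary of $\Omega=\{x\in B_2:u<0\}$ we have $P=1+O(\ep)$, so $\delta\le C\ep$ for $c=1$. The radial function of $\Omega$ is $1-\frac\ep6(\theta_2^3-3\theta_1^2\theta_2)+O(\ep^2)$, and its first order term is a spherical harmonic of degree $3$. An ellipsoid $E$ with $|E\triangle B_1|\le C\ep$ has a radial function which agrees with a quadratic polynomial up to $O(\ep^2)$. By orthogonality, $\mathcal A(\Omega)\ge\ep/C$.\qed

\section{Proof of Theorem \ref{ae}}

If $\de\Omega\in C^{1,1}$, the Gauss map is Lipschitz. The area formula and \eqref{normal} then give $\mathcal P_u=H_{n-1}|Du|^{n+1}\Ha$, and (i) follows from Theorem \ref{main}.

To prove (ii) we identify $\R^2$ with $\mathbb C$ and work with $2\pi$-periodic functions of $s$. Let $\mathcal J$ and $\Lambda$ be the operators multiplying $e^{iks}$ by $\operatorname{sgn}k$ and by $|k|$, so that $\de_s=i\mathcal J\Lambda$. For real $N$, the kernel representation of the conjugate function gives
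\[
\mathcal C(y,N)(s):=\operatorname{Re}\big(\bar y\,\mathcal J(Ny)\big)(s)=\frac1{2\pi}\int_{-\pi}^\pi\cot\frac r2\,\operatorname{Im}\big(\overline{y(s)}\,y(s+r)\big)N(s+r)\,dr .
\]
The kernel is bounded by $C\|y\|^2_{C^{1/3}}|r|^{-2/3}\in L^{4/3}$. So $\mathcal C$ is a continuous polynomial map from $C^{1/3}\times L^4$ to $C^0$. We call a real function \emph{symmetric} if it is even and $\pi/2$-periodic, and we set
\[
Y=\{y\in C^{1/2}:\ y(s+\pi/2)=iy(s),\ y(-s)=\overline{y(s)}\}.
\]

\claim{1}{for every symmetric $\chi$ close to $1$ in $L^4$, there are $y\in Y$ close to $e^{is}$ and a continuous symmetric $w$, uniformly close to $1$, such that}
\begin{equation}\label{sys}
\Lambda y=\chi wy,\qquad w=\operatorname{Im}(\bar y\,y').
\end{equation}
Since $y'=i\mathcal J\Lambda y$, it is enough to solve
\[
y-\Lambda^{-1}(\chi wy)=0,\qquad w-\mathcal C(y,\chi w)=0 .
\]
Here $\chi wy$ has mean zero, and $\Lambda^{-1}$ maps $L^4$ functions of mean zero into $W^{1,4}\subset C^{3/4}$. The left-hand sides define a smooth map which respects the symmetries and vanishes at $(y,w,\chi)=(e^{is},1,1)$. At this point its differential in $(y,w)$ is the identity plus a compact operator, because the embeddings $C^{3/4}\subset C^{1/2}\subset C^{1/3}$ are compact and $\mathcal C(e^{is},\cdot)$ has finite rank.

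Let $\big(e^{is}\sum\eta_je^{ijs},\sum\beta_je^{ijs}\big)$ be in the kernel. The sums run over $j\in4\mathbb Z$, the coefficients are real and $\beta_{-j}=\beta_j$. The linearized equations are
\[
(|1+j|-1)\eta_j=\beta_j,\qquad\sum_j\beta_je^{ijs}=\beta_0+2\sum_{j\ge0}\eta_j\cos js .
\]
They give $\beta_0=\eta_0=0$, and $j\eta_j=\beta_j=\eta_j$ for $j\ge4$. So all the $\beta_j$ vanish, and then so do all the $\eta_j$. The claim follows from the Fredholm alternative and the implicit function theorem.

\claim{2}{for a suitable $\chi$, the curve $x=\mathcal Jy$ bounds a strictly convex domain $\Omega$, of class $C^{1,\alpha}$ for all $\alpha<1$, which is not an ellipse.}
Let $\ep>0$ be small, and let $E$ be the union over $k\ge1$ of the intervals of length $\ep^22^{-k}k^{-2}$ centered at the points of $2^{-k}\pi\mathbb Z$. In a period $|E|\le4\ep^2$. Put $\chi=0$ at the points outside $E$ whose distance from $\frac\pi2\mathbb Z$ is less than $\ep$, and $\chi=1$ elsewhere. Then Claim 1 applies, $\chi$ vanishes on a set of positive measure, and
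\begin{equation}\label{chi}
\int_I\chi\ge c_\alpha|I|^{1/\alpha}\qquad\text{for all arcs $I$ and all }0<\alpha<1,
\end{equation}
with $c_\alpha>0$. Write $y=\varrho e^{i\theta}$. By \eqref{sys}, $\theta'=w/\varrho^2$ is continuous and positive. As $y$ is close to $e^{is}$, $\theta$ is a $C^1$ diffeomorphism of the circle. Moreover
\[
x'=i\Lambda y=\chi\varrho^3\theta'\,ie^{i\theta}.
\]
By \eqref{chi}, the function $\langle x(\cdot),e^{i\theta(s)}\rangle$ attains its maximum only at $s$. So $x$ is an orientation preserving homeomorphism onto the boundary of a strictly convex domain $\Omega$, with outer normal $e^{i\theta}$ and length element $\chi\varrho^3d\theta$. By \eqref{chi} the normal is $\alpha$-H\"older continuous in arc length. The images of the density points of $\{\chi=1\}$ cover almost all of $\de\Omega$, and at these points
\begin{equation}\label{curv}
H_1=\varrho^{-3}.
\end{equation}
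The set $\{\chi=0\}$ corresponds to a part of $\de\Omega$ of length zero whose normals have positive measure. Hence $\Omega$ is not an ellipse.

\claim{3}{there is a function $u$ in $\Omega$ as in (ii).}
We use the classical representation of planar solutions by holomorphic functions (see \cite{jo}). The harmonic extensions of $x$ and $y$ to the unit disc have the form $x=\zeta+\bar F$ and $y=\zeta-\bar F$, with $\zeta$ and $F$ holomorphic. The Rad\'o-Kneser-Choquet theorem \cite[Chapter 3]{du} states that the harmonic extension of an orientation preserving homeomorphism of the circle onto the boundary of a convex domain is an orientation preserving diffeomorphism onto that domain. So $|F'|<|\zeta'|$, and $V=y\circ x^{-1}$ is smooth in $\Omega$ and continuous in $\bar\Omega$.

We have $DV=(I-L)(I+L)^{-1}$, where the real linear map $L\xi=\overline{F'\xi/\zeta'}$ is symmetric, traceless and of norm less than $1$. Hence $DV$ is symmetric and positive definite, with determinant $1$. Therefore $V=Du$ for a convex $u\in C^\infty(\Omega)\cap C^1(\bar\Omega)$ with $\det D^2u=1$. On $\de\Omega$ we have $Du=\varrho\,\nu$. So $u$ is constant there, and we take the constant to be zero. Finally \eqref{curv} gives $H_1|Du|^3=1$ almost everywhere.\qed

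\begin{remark}
In this example $\mathcal P_u$ is the sum of $\mathcal H^1$ and of a nonzero singular measure, so $u$ is not a weak solution to \eqref{prob}. It follows that the assumption that $\mathcal P_u$ has no singular part cannot be dropped from Theorems \ref{main} and \ref{stab}.
\end{remark}

\end{document}
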